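\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{letterthm}{Theorem}
\newtheorem{lettercor}[letterthm]{Corollary}
\renewcommand{\theletterthm}{\Alph{letterthm}}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\md}{mod}
\newcommand{\Flow}{\mathrm{Flow}_{\mathrm{cts}}}
\newcommand{\simcc}{\sim_{\mathrm{cc}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\mk}{\mathfrak{k}}
\newcommand{\ma}{\mathfrak{a}}
\newcommand{\mS}{\mathfrak{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
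\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{A short proof of the dichotomy for trace-scaling flows on full factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let $M$ be a full II$_\infty$ factor whose finite corners have fundamental group $\R^*_+$ and whose outer automorphism group is locally compact. Chakraborty and Novac proved that the continuous trace-scaling flows on $M$ form either one cocycle conjugacy class or continuum many. We give a short proof of their theorem. A rank argument and a determinant replace the structure theory of Lie algebras, and an average over a compact group replaces the Glimm--Effros dichotomy. When $\Out(M)$ is a Lie group, the proof also tells which alternative holds.
\end{abstract}

\section{Introduction}

By the duality theory of Connes and Takesaki (\cite{Tak73}, \cite{CT77}), the III$_1$ factors with a given continuous core $M$ are classified by the continuous trace-scaling flows on $M$, taken up to cocycle conjugacy. Write $\Flow(M)$ for the set of these flows and $\simcc$ for cocycle conjugacy. For the injective II$_\infty$ factor there is exactly one class, by Haagerup's theorem \cite{Haa87}. In general, a flow can exist only if the finite corners of $M$ have fundamental group $\R^*_+$, and Popa and Vaes showed in \cite{PV10} that this condition is not sufficient.

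Chakraborty and Novac recently determined the possible numbers of classes when $M$ is full and $\Out(M)$ is locally compact. The purpose of this article is to give a simpler proof of their result, \cite[Theorem A]{CN26}.

\begin{letterthm}\label{thm:A}
Let $M$ be a full II$_\infty$ factor and $p\in M$ a non-zero finite projection. Assume that $\cF(pMp)=\R^*_+$ and that $\Out(M)$ is locally compact and second countable. Then $\Flow(M)/{\simcc}$ has cardinality $1$ or $2^{\aleph_0}$.
\end{letterthm}

Given a continuous surjective homomorphism $\delta:G\to\R$, a \emph{splitting} is a continuous homomorphism $s:\R\to G$ with $\delta\circ s=\id$. The group $G$ acts by conjugation on the set $\mS(\delta)$ of splittings. As in \cite{CN26}, we identify classes of flows with conjugacy classes of splittings of $-\log\md:\Out(M)\to\R$ (Proposition \ref{prop:flows}). The substance of Theorem \ref{thm:A} is then the following statement, which is \cite[Theorem B]{CN26}.

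\begin{letterthm}\label{thm:B}
For every continuous surjective homomorphism $\delta$ from a locally compact second countable group $G$ onto $\R$, the set $\mS(\delta)/G$ has cardinality $1$ or $2^{\aleph_0}$.
\end{letterthm}

The proof in \cite{CN26} starts with Lie groups, where $\mS(\delta)$ is the affine hyperplane $\ma=d\delta^{-1}(1)$ parallel to the ideal $\mk=\ker d\delta$. It reduces to connected groups, uses the Killing form when $\mk$ is not solvable, and runs an induction along the derived series when it is. The general case follows by an argument suggested by Vaes, which combines the Gleason--Yamabe theorem with the Glimm--Effros dichotomy for a Polish topology on $\mS(\delta)$.

We keep the hyperplane $\ma$ and the Gleason--Yamabe theorem, and replace the rest by two steps. Suppose that there are fewer than $2^{\aleph_0}$ orbits. For a Lie group, some $\ad(Z)|_\mk$ with $Z\in\ma$ must be invertible, since otherwise a line segment would be nowhere tangent to the orbits. The invariant function $\det(\ad(Z)|_\mk)$ must be constant on $\ma$. So all orbits are open, and there is only one. Next, a compact subgroup of such a Lie group fixes a point of $\ma$, which forces it to be finite. Hence all the Lie groups approximating $G$ have the same splittings, and the general case follows. The argument also yields a criterion for uniqueness.

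\begin{lettercor}\label{cor:C}
In Theorem \ref{thm:A}, suppose that $\Out(M)$ is a Lie group, and define $\ma$ and $\mk$ from $\delta=-\log\md$. Then $|\Flow(M)/{\simcc}|=1$ if and only if $\ad(Z)|_\mk$ is invertible for every $Z\in\ma$.
\end{lettercor}

Several ideas below come from earlier work. Surjectivity of the map induced by $\ad(Z)$ on $\mk/[\mk,\mk]$ drives the induction in \cite{CN26}. The use of a coefficient of the characteristic polynomial of $\ad(Z)$, together with open orbits and connectedness, is modelled on the classical proof that Cartan subalgebras are conjugate \cite[Chapter III]{Ser87}. Lemma \ref{lem:limit} is the usual way of lifting one-parameter subgroups (compare \cite[Lemma 1.3]{HWY89}). Proposition \ref{prop:flows} is \cite[Proposition 3.2]{CN26}, and we prove it in full. For injectivity we split a central extension, in the manner of Bargmann \cite{Bar54}, which avoids measurable $2$-cocycles. For surjectivity we write out Sutherland's lifting argument \cite{Sut80}, which is quoted in \cite{CN26}.

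\medskip\noindent
\textbf{Convention:} Von Neumann algebras have separable preduals. Lie groups are real, finite dimensional and second countable, and need not be connected.

\section{Preliminaries}

\subsection{Polish groups and full factors}

We use two standard facts on Polish groups \cite[Section 1.2]{BK96}. A continuous surjective homomorphism is open and has a Borel right inverse. A Borel homomorphism is continuous.

Let $M$ be a II$_\infty$ factor with trace $\tau$. The groups $\Aut(M)$, with the u-topology, and $\cU(M)$, with the strong topology, are Polish. The action of $\Aut(M)$ on $\cU(M)$ and the map $\Ad:\cU(M)\to\Aut(M)$ are continuous. The factor is \emph{full} if $\Inn(M)$ is closed, and then $\Inn(M)$ and $\Out(M)$ are Polish too. We write $[\theta]$ for the class of $\theta$ in $\Out(M)$. The formula $\tau\circ\theta=\md(\theta)\tau$ defines a continuous homomorphism $\md:\Out(M)\to\R^*_+$. Its image is the fundamental group $\cF(pMp)$ of any non-zero finite corner.

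A \emph{flow} is a continuous homomorphism $\alpha:\R\to\Aut(M)$. It is \emph{trace-scaling} if $\md(\alpha_t)=e^{-t}$ for all $t$. We write $\alpha\simcc\beta$ if there are $\theta\in\Aut(M)$ and a continuous map $u:\R\to\cU(M)$ such that, for all $r,t\in\R$,
\[
u_{r+t}=u_r\alpha_r(u_t)\quad\text{and}\quad\theta^{-1}\beta_t\theta=\Ad(u_t)\alpha_t .
\]

\subsection{Splittings in Lie groups}\label{sec:lie}

Let $L$ be a Lie group with Lie algebra $\mg$, and let $\delta:L\to\R$ be a continuous surjective homomorphism. Such homomorphisms between Lie groups are smooth and have surjective differential, so
\[
\mk=\ker d\delta\quad\text{and}\quad\ma=\{Z\in\mg \mid d\delta(Z)=1\}
\]
are parallel hyperplanes. Both are $\Ad$-invariant, because $\delta$ is invariant under conjugation. Every one-parameter subgroup is $t\mapsto\exp(tZ)$ for a unique $Z\in\mg$, and $\delta(\exp(tZ))=t\,d\delta(Z)$. We can therefore identify $\mS(\delta)$ with $\ma$, and conjugation with the adjoint action.

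For $Z\in\ma$, put $D_Z=\ad(Z)|_\mk:\mk\to\mk$. Since $\mg=\R Z\oplus\mk$, we have $[\mg,Z]=D_Z(\mk)$. An orbit in $\ma$ is an injectively immersed homogeneous space of $L$, and is thus a countable union of embedded submanifolds of its own dimension. Its tangent space at any of its points $Z$ is $[\mg,Z]=D_Z(\mk)$.

\subsection{Splittings in locally compact groups}

We need the Gleason--Yamabe theorem in the following form (see \cite[Section 4.6]{MZ55} or \cite{Tao14}). Every locally compact group has an open subgroup $H$ such that each identity neighbourhood contains a compact normal subgroup $K$ of $H$ with $H/K$ a Lie group.

\begin{lemma}\label{lem:limit}
Let $G$ and $\delta$ be as in Theorem \ref{thm:B}. There are an open subgroup $H$ and compact normal subgroups $K_1\supseteq K_2\supseteq\cdots$ of $H$ such that each $L_n=H/K_n$ is a Lie group, $\delta$ induces continuous surjections $\delta_n:L_n\to\R$, and
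\[
\mS(\delta)=\varprojlim\mS(\delta_n)
\]
as $H$-sets. The maps $\mS(\delta_{n+1})\to\mS(\delta_n)$ are onto. In particular, $\mS(\delta)$ is non-empty and maps onto every $\mS(\delta_n)$.
\end{lemma}

\begin{proof}
Take $H$ from the Gleason--Yamabe theorem and choose the $K_n$ inside a countable base of identity neighbourhoods. Since $H/K_n$ has no small subgroups, we can arrange that $K_{n+1}\subseteq K_n$. By compactness of the $K_n$, we have $H=\varprojlim L_n$ as topological groups. The subgroup $\delta(H)$ of $\R$ is open and $\delta(K_n)$ is compact, so $\delta(H)=\R$ and $\delta(K_n)=0$. This gives the maps $\delta_n$.

A splitting of $\delta$ has connected image, so it takes values in $H$. It is therefore the same thing as a compatible sequence of splittings of the $\delta_n$. Finally, the differential of $L_{n+1}\to L_n$ is onto, and the preimage of $d\delta_n^{-1}(1)$ under it is $d\delta_{n+1}^{-1}(1)$. So $\mS(\delta_{n+1})\to\mS(\delta_n)$ is onto.
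\end{proof}

\subsection{Borel cohomology of $\R$}\label{sec:cohomology}

Moore's Borel cohomology group $H^3(\R,\T)$ vanishes. This is \cite[Theorem 4.1]{RR88} for a one-point space. It also follows from $H^3(\R,\R)=0$ and $H^4(\R,\Z)=0$, for which see \cite{Wig73} and \cite{AM13}. Explicitly, if $\Omega:\R^3\to\T$ is Borel and satisfies
\begin{equation}\label{eq:3cocycle}
\Omega(r,t,x)\,\Omega(r,t+x,y)\,\Omega(t,x,y)=\Omega(r+t,x,y)\,\Omega(r,t,x+y)
\end{equation}
everywhere, then there is a Borel map $b:\R^2\to\T$ such that, everywhere,
\begin{equation}\label{eq:coboundary}
b(r,t)\,b(r+t,x)\,\Omega(r,t,x)=b(t,x)\,b(r,t+x).
\end{equation}

\section{The dichotomy}

\subsection{From flows to splittings}

\begin{proposition}\label{prop:flows}
Let $M$ be a full II$_\infty$ factor for which $\delta=-\log\md:\Out(M)\to\R$ is onto. Sending $\alpha$ to the splitting $t\mapsto[\alpha_t]$ induces a bijection from $\Flow(M)/{\simcc}$ to $\mS(\delta)/\Out(M)$.
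\end{proposition}

\begin{proof}
Cocycle conjugate flows clearly give conjugate splittings.

\emph{Injectivity.} Suppose that $\alpha$ and $\beta$ give conjugate splittings. After conjugating $\beta$, we may assume that $[\alpha_t]=[\beta_t]$ for all $t$. Consider the closed subgroup
\[
E=\{(u,t)\in\cU(M)\rtimes_\alpha\R \mid \beta_t=\Ad(u)\alpha_t\}
\]
of the Polish group $\cU(M)\rtimes_\alpha\R$. The projection $E\to\R$ is onto, hence open, and its kernel is $\T$. An extension of a locally compact group by a compact group is locally compact \cite[Theorem 5.25]{HR63}. So Lemma \ref{lem:limit} applies to $E\to\R$ and gives a splitting $t\mapsto(u_t,t)$. Then $u$ is a continuous $\alpha$-cocycle with $\beta_t=\Ad(u_t)\alpha_t$, that is, $\alpha\simcc\beta$.

\emph{Surjectivity.} Let $s\in\mS(\delta)$. Borel right inverses of $\Aut(M)\to\Out(M)$ and $\cU(M)\to\Inn(M)$ give Borel maps $\alpha:\R\to\Aut(M)$ and $u:\R^2\to\cU(M)$ with $[\alpha_t]=s(t)$ and $\alpha_r\alpha_t=\Ad(u(r,t))\alpha_{r+t}$. Associativity in $\Aut(M)$ gives
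\[
u(r,t)\,u(r+t,x)=\Omega(r,t,x)\,\alpha_r(u(t,x))\,u(r,t+x)
\]
for a Borel map $\Omega:\R^3\to\T$. Expanding $u(r,t)u(r+t,x)u(r+t+x,y)$ in two ways yields \eqref{eq:3cocycle}. Replacing $u$ by $bu$, with $b$ as in \eqref{eq:coboundary}, we may assume that $\Omega=1$.

Let $N=M\otimes\cB(L^2(\R))$, and let $\lambda_t\in N$ be the translation $(\lambda_t\xi)(x)=\xi(x-t)$ in the second tensor factor. View $u(t,\cdot)$ as a unitary in $M\otimes L^\infty(\R)$ and put $V_t=\lambda_t\,u(t,\cdot)^*$. Then
\begin{align*}
V_r\,(\alpha_r\otimes\id)(V_t)\,(u(r,t)\otimes1)
&=\lambda_{r+t}\,\big[\alpha_r(u(t,\cdot))\,u(r,t+\cdot)\big]^*\,(u(r,t)\otimes1)\\
&=\lambda_{r+t}\,u(r+t,\cdot)^*=V_{r+t}.
\end{align*}
So $\beta_t=\Ad(V_t)(\alpha_t\otimes\id)$ defines a homomorphism $\R\to\Aut(N)$. It is Borel, hence continuous.

To return to $M$, take matrix units $(e_{ij})$ for $\cB(L^2(\R))$ and isometries $w_i\in M$ with $\sum_iw_iw_i^*=1$. The isomorphism $\Phi:N\to M$ given by $\Phi(x\otimes e_{ij})=w_ixw_j^*$ satisfies
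\[
\Phi(\theta\otimes\id)\Phi^{-1}=\Ad\Big(\sum_iw_i\theta(w_i)^*\Big)\,\theta\quad\text{for all }\theta\in\Aut(M).
\]
Hence $\gamma_t=\Phi\beta_t\Phi^{-1}$ is a flow on $M$ with $[\gamma_t]=[\alpha_t]=s(t)$. It is trace-scaling because $\delta(s(t))=t$.
\end{proof}

\subsection{Adjoint orbits in the hyperplane}

We use the notation of Section \ref{sec:lie}. If $\mk=0$, then $D_Z$ counts as invertible, with determinant $1$.

\begin{proposition}\label{prop:lie}
For a Lie group $L$ and a continuous surjective homomorphism $\delta:L\to\R$, the following are equivalent:
\begin{enumerate}
\item[(i)] $L$ has fewer than $2^{\aleph_0}$ orbits in $\ma$;
\item[(ii)] $D_Z$ is invertible for every $Z\in\ma$;
\item[(iii)] $L$ acts transitively on $\ma$.
\end{enumerate}
When they hold, every compact subgroup of $L$ is finite.
\end{proposition}

\begin{proof}
(i) $\Rightarrow$ (ii). Choose $X\in\ma$ for which $D_X$ has the largest possible rank $r$. We claim that $D_X$ is onto. If not, pick $Y\in\mk\setminus D_X(\mk)$ and put $Z_t=X+tY$. The space $D_{Z_t}(\mk)+\R Y$ has dimension $r+1$ at $t=0$. By lower semicontinuity of the rank, it has dimension at least $r+1$ for all $t$ in an open interval $I$ around $0$. As $D_{Z_t}$ has rank at most $r$, we get
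\[
Y\notin D_{Z_t}(\mk)\quad\text{for all }t\in I.
\]
In other words, the segment $\{Z_t\mid t\in I\}$ is nowhere tangent to an orbit. A segment meets an embedded submanifold to which it is nowhere tangent in a discrete set. So each orbit contains only countably many points of our segment. This contradicts (i) and proves the claim.

The continuous function $Z\mapsto\det D_Z$ is constant on orbits, since $D_{\Ad(g)Z}=\Ad(g)D_Z\Ad(g)^{-1}$ on $\mk$. Its range is an interval, because $\ma$ is connected, and has fewer than $2^{\aleph_0}$ points by (i). So the function is constant, with value $\det D_X\neq0$.

(ii) $\Rightarrow$ (iii). Every orbit has tangent space $\mk$ and is therefore open in $\ma$. As $\ma$ is connected, there is only one orbit. The implication (iii) $\Rightarrow$ (i) is trivial.

Finally, assume (ii) and let $C<L$ be compact, with normalized Haar measure $dg$. For any $X\in\ma$, the average $Z=\int_C\Ad(g)X\,dg$ lies in $\ma$ and is fixed by $C$. Thus the Lie algebra of $C$ commutes with $Z$. It also lies in $\mk$, because $\delta(C)=0$. So it is contained in $\ker D_Z=0$, and $C$ is finite.
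\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:B}]
A splitting is determined by its values on the rationals, so there are at most $2^{\aleph_0}$ orbits. Assume that there are fewer, and take $H$, $K_n$ and $L_n$ from Lemma \ref{lem:limit}. Since $H$ has countable index in $G$, it also has fewer than $2^{\aleph_0}$ orbits in $\mS(\delta)$. The same then holds for the action of $L_n$ on the quotient $\mS(\delta_n)$.

By Proposition \ref{prop:lie}, each $L_n$ acts transitively on $\mS(\delta_n)$, and the compact kernel $K_n/K_{n+1}$ of $L_{n+1}\to L_n$ is finite. The differential of this map is therefore injective, so every surjection $\mS(\delta_{n+1})\to\mS(\delta_n)$ is a bijection. Hence $\mS(\delta)\cong\mS(\delta_1)$ as $H$-sets, and $\mS(\delta)$ is a single orbit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A} and Corollary \ref{cor:C}]
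Since $\cF(pMp)=\R^*_+$, the homomorphism $\delta=-\log\md$ is onto. Proposition \ref{prop:flows} gives
\[
|\Flow(M)/{\simcc}|=|\mS(\delta)/\Out(M)|.
\]
Theorem \ref{thm:A} now follows from Theorem \ref{thm:B}, and Corollary \ref{cor:C} from Proposition \ref{prop:lie}.
\end{proof}

\subsection{Applications}

Corollary \ref{cor:C} recovers the numbers of flows in \cite[Corollary C]{CN26}, once the outer automorphism groups are known. For Chakraborty's factor, $\Out(M)\cong\R$. Here $\mk=0$, so there is one class of flows. For the factors of Deprez, $\Out(M)\cong\GL(n,\R)$, and $\delta$ is necessarily a non-zero multiple of $\log|\det|$. Then $\mk=\mathfrak{sl}(n,\R)$, and $\ma$ contains a scalar matrix $Z$, for which $D_Z=0$. So there is one class for $n=1$ and there are $2^{\aleph_0}$ classes for $n\geq2$.

\end{document}
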